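\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\Bb}{\overline B}

\title{\Large\bf Adaptation between patches:\\ an elementary proof of the Hamilton-Jacobi limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mirrahimi showed that, when mutations are small, the equilibria of a population migrating between two patches are governed by a single Hamilton-Jacobi equation with a constraint. Her proof combines a Harnack inequality for elliptic systems, the Bernstein method and perturbed test functions. Are these tools needed? Must the growth rates be differentiable in the trait?

We give a short, self-contained proof that uses none of the three and never differentiates the equations. A scalar comparison shows that each patch carries at least a fixed fraction of the total density. One two-point maximum argument gives a uniform H\"older bound, up to the boundary, for the Hopf-Cole transform of that density. A constant linear combination of the equations then identifies the limit. Continuity of the growth rates in the trait is enough. We also recover the description of the limiting measures, without the semiconvexity hypothesis, and the extension to several patches.
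\end{abstract}

\noindent{\bf Key-Words:} Structured populations, migration, Hamilton-Jacobi equation, viscosity solutions, maximum principle, Dirac concentrations

\noindent{\bf AMS Class. No:} 35B25, 35B50, 49L25, 92D15

\section{Introduction}

In a population structured by a phenotypical trait, selection with small mutations drives the density to concentrate on the fittest traits. The Hamilton-Jacobi description of this phenomenon was introduced in \cite{DJMP} and developed in \cite{PB,BMP}. Mirrahimi \cite{M13} extended it to populations that migrate between patches, and later refined it for quadratic growth rates on the line \cite{M17}. With several patches the model is a system, and yet the limit is one scalar equation. Why do all the components have the same limit? How much regularity theory does it take to see this? The purpose of this note is to answer both questions with the scalar maximum principle.

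Let $B\subset\mathbb R^d$ be the open ball of radius $L$ centered at the origin, and let $\eta(x)=x/L$ be its outer normal. The equilibrium densities $n_\ep^1,n_\ep^2$ in the two patches solve, for $\{i,j\}=\{1,2\}$,
\begin{equation}\label{stat}
\left\{\begin{aligned}
-\ep^2\Delta n_\ep^i&=n_\ep^iR^i(x,I_\ep^i)+\nu^jn_\ep^j-\nu^in_\ep^i&&\text{in }B,\\
\partial_\eta n_\ep^i&=0&&\text{on }\partial B,
\end{aligned}\right.
\qquad I_\ep^i=\int_B\psi\, n_\ep^i\,dx .
\end{equation}
Here $\nu^1,\nu^2>0$ are the migration rates, $R^i$ is the growth rate in patch $i$, and $I_\ep^i$ measures the competition there. As in \cite{M13}, we consider an arbitrary family of positive classical solutions. By this we mean that $n_\ep^i\in C^2(B)\cap C^1(\Bb)$ and $n_\ep^i>0$ on $\Bb$.

The functions $R^i$ are continuous on $\Bb\times[0,\infty)$, and the remaining assumptions are those of \cite[Theorem 1.1]{M13}. There are positive constants $a_m,a_M,I_m,I_M,\delta,C$ such that
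\begin{equation}\label{as:psi}
\psi\in W^{2,\infty}(B),\qquad a_m\le\psi\le a_M,\qquad \partial_\eta\psi=0\ \text{ on }\partial B,
\end{equation}
and, for all $x$ and all $i,k\in\{1,2\}$, equal or not,
\begin{equation}\label{as:R1}
R^i\Big(x,\frac{\nu^k}{\nu^i}I_m\Big)\ge\delta,\qquad R^i\Big(x,\frac{\nu^k}{\nu^i}I_M\Big)\le-\delta,
\end{equation}
\begin{equation}\label{as:R2}
-C\le\frac{\partial R^i}{\partial I}(x,I)\le-\frac1C .
\end{equation}
The main theorem concerns the Hopf-Cole transforms $u_\ep^i=\ep\ln n_\ep^i$.

\begin{theorem}[{\cite[Theorem 1.1]{M13}}]\label{thm:main}
Under \eqref{as:psi}--\eqref{as:R2}, every sequence $\ep\to0$ has a subsequence along which $(I_\ep^1,I_\ep^2)$ has a limit $(I^1,I^2)$, and $u_\ep^1$, $u_\ep^2$ converge uniformly on $\Bb$ to the same function $u\in C(\Bb)$. This function satisfies
\begin{equation}\label{HJ}
-|\nabla u|^2=H(x)\quad\text{in $B$ in the viscosity sense},\qquad \max_{\Bb}u=0,
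\end{equation}
where $H(x)=H(x,I^1,I^2)$ is the largest eigenvalue of
$$
\mathcal A(x)=\begin{pmatrix}R^1(x,I^1)-\nu^1&\nu^2\\ \nu^1&R^2(x,I^2)-\nu^2\end{pmatrix}.
$$
\end{theorem}

The sign convention is that of \cite{M13}: if $\varphi$ is $C^2$ and $u-\varphi$ has a local maximum at $x_0\in B$, then $-|\nabla\varphi(x_0)|^2\le H(x_0)$, and the opposite inequality holds at a local minimum. The constraint has to be read on the closed ball (see Remark \ref{rem:bd}).

In \cite{M13} the two components are compared through the Harnack inequality for systems of Busca and Sirakov \cite{BS}. Compactness comes from the Bernstein method, and the limit is identified with perturbed test functions \cite{E}. The last two steps differentiate $R^i$ in $x$. Harnack and Bernstein estimates are also the route taken in the recent work \cite{Liu} on cooperative systems with drifts. We replace the three steps as follows.
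\begin{itemize}
\item The operator $M-\ep^2\Delta$, with $M$ a large constant, is applied to $n_\ep^i$ and to $N_\ep=n_\ep^1+n_\ep^2$. The two results are comparable, and therefore so are $n_\ep^i$ and $N_\ep$.
\item Migration cancels in the equation for $N_\ep$, so that $\ep^2\Delta N_\ep/N_\ep$ is bounded. A second derivative test turns this bound into a H\"older estimate for $\ep\ln N_\ep$.
\item The equations are added with constant weights, given by a left eigenvector of $\mathcal A(x_0)$. At $x_0$, what remains is the usual vanishing viscosity limit for one equation.
\end{itemize}
Each step relies on the mutation term being the same in all patches.

Several of the ideas have a history. The logarithm of the total density was used by Perthame and Souganidis \cite{PS} for motor proteins. Doubling the variables with a concave modulus is the method of Ishii and Lions \cite{IL}; see \cite{AC} for its elementary form for smooth solutions with Neumann conditions. Unequal weights at the two points, which bring out the coercivity of the Hamiltonian, appear in the gradient bounds of \cite{CLP,AT}. We combine these two devices, with weights for which $\ep$ drops out of the estimate. The use of Perron eigenvectors in Hamilton-Jacobi limits of systems goes back at least to \cite{ES,BES}.

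The same argument describes the limits of the densities. The next result is \cite[Theorem 1.2]{M13}, where it is proved under the additional hypothesis that $R^i$ is semiconvex in $x$.

\begin{theorem}\label{thm:as}
Under \eqref{as:psi}--\eqref{as:R2}, take a subsequence as in Theorem \ref{thm:main} along which $n_\ep^i$ converges weakly to a measure $n^i$ on $\Bb$, for $i=1,2$. Then $\max_{\Bb}H=0$ and
\begin{equation}\label{supp}
\operatorname{supp}n^i\ \subset\ \Omega:=\{x\in\Bb:u(x)=0\}\ \subset\ \Gamma:=\{x\in\Bb:H(x)=0\}.
\end{equation}
In addition, for $\{i,j\}=\{1,2\}$,
\begin{equation}\label{dist}
\big(R^i(x,I^i)-\nu^i\big)n^i+\nu^jn^j=0\quad\text{as measures on }\Bb,\qquad \int_{\Bb}\psi\,dn^i=I^i .
\end{equation}
\end{theorem}

In particular, if the limit has an atom at $x$, its two weights form an eigenvector of $\mathcal A(x)$ for the eigenvalue $H(x)=0$. The identity $\max H=0$ is the counterpart here of the small diffusion limit of the principal eigenvalue of a cooperative system \cite{LL}.

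Section \ref{sec:reg} contains the estimates, and Section \ref{sec:HJ} completes the proof of Theorem \ref{thm:main}. Theorem \ref{thm:as} is the subject of Section \ref{sec:as}. Section \ref{sec:ext} deals with any finite number of patches.

\section{Regularity estimates}\label{sec:reg}

Fix $\ep_0\in(0,1)$ with $\ep_0^2\|\Delta\psi\|_\infty<\delta a_m$. From now on $\ep\le\ep_0$. As in \cite{M13}, we begin by testing the equations against $\psi$.

\begin{lemma}\label{lem:I}
Under \eqref{as:psi}--\eqref{as:R2}, for $i=1,2$ and $x\in\Bb$,
\begin{equation}\label{boundI}
I_m\le I_\ep^i\le I_M,\qquad |R^i(x,I_\ep^i)|\le\Lambda:=C(I_M-I_m).
\end{equation}
\end{lemma}

\begin{proof}
Green's formula gives, for $\{i,j\}=\{1,2\}$,
$$
\int_B\Big(R^i(x,I_\ep^i)+\ep^2\frac{\Delta\psi}{\psi}\Big)\psi\,n_\ep^i\,dx=\nu^iI_\ep^i-\nu^jI_\ep^j .
$$
Choose $i$ so that $\nu^iI_\ep^i$ is largest. The right side is nonnegative, so $R^i(x,I_\ep^i)>-\delta$ at some point $x$. Since $R^i$ decreases in $I$, \eqref{as:R1} yields $\nu^kI_\ep^k\le\nu^iI_\ep^i<\nu^kI_M$ for $k=1,2$. Next choose $i$ so that $\nu^iI_\ep^i$ is smallest. Then $R^i(x,I_\ep^i)<\delta$ at some point, and $\nu^kI_\ep^k\ge\nu^iI_\ep^i>\nu^kI_m$ for $k=1,2$. The bound on $R^i$ follows, because $R^i(x,\cdot)$ is $C$-Lipschitz and vanishes somewhere in $[I_m,I_M]$.
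\end{proof}

Set
$$
N_\ep=n_\ep^1+n_\ep^2,\qquad U_\ep=\ep\ln N_\ep .
$$
Adding the two equations in \eqref{stat} removes the migration terms. Hence, by \eqref{boundI},
\begin{equation}\label{sum}
\big|\ep\Delta U_\ep+|\nabla U_\ep|^2\big|=\frac{|\ep^2\Delta N_\ep|}{N_\ep}\le\Lambda\quad\text{in }B,\qquad \partial_\eta U_\ep=0\quad\text{on }\partial B .
\end{equation}

\begin{theorem}\label{thm:reg}
Under \eqref{as:psi}--\eqref{as:R2}, let $M=\Lambda+\nu^1+\nu^2$, $\theta=\min(\nu^1,\nu^2)/(2M)$ and $\kappa=3\sqrt{dL\Lambda}$. Then\\
(i) $\theta N_\ep\le n_\ep^i\le N_\ep$ on $\Bb$, for $i=1,2$;\\
(ii) $|U_\ep(x)-U_\ep(y)|\le\kappa|x-y|^{1/2}$ for all $x,y\in\Bb$.
\end{theorem}

\begin{proof}
(i) Only the lower bound needs a proof. By \eqref{stat}, \eqref{boundI} and \eqref{sum},
$$
(M-\ep^2\Delta)n_\ep^i=\big(\Lambda+R^i(x,I_\ep^i)\big)n_\ep^i+\nu^jN_\ep\ \ge\ 2M\theta N_\ep\ \ge\ (M-\ep^2\Delta)(\theta N_\ep).
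$$
Thus $z=\theta N_\ep-n_\ep^i$ satisfies $Mz-\ep^2\Delta z\le0$ in $B$ and $\partial_\eta z=0$ on $\partial B$. Multiplying by $z_+=\max(z,0)$ and integrating, we get $\int_B(Mz_+^2+\ep^2|\nabla z_+|^2)\le0$. So $z\le0$.

\medskip
(ii) We write $U$ for $U_\ep$. If the estimate fails, then
$$
\Phi(x,y)=U(x)-U(y)-\kappa|x-y|^{1/2}
$$
has a positive maximum over $\Bb\times\Bb$, at a point $(x,y)$ with $x\ne y$. Put
$$
r=|x-y|,\qquad e=\frac{x-y}{r},\qquad p=\frac{\kappa}{2\sqrt r}.
$$
Since $r\le2L$, we have $p^2\ge\kappa^2/(8L)>d\Lambda$.

If $x$ were on $\partial B$, the outer normal derivative of $\Phi(\cdot,y)$ at $x$ would be $-p\,e\cdot\eta(x)<0$, and moving $x$ inward would increase $\Phi$. The same holds for $y$, where that derivative would be $p\,e\cdot\eta(y)<0$. So both points are interior, and $\nabla U(x)=\nabla U(y)=pe$. By \eqref{sum},
\begin{equation}\label{two}
\ep\Delta U(x)\ge-(p^2+\Lambda),\qquad \ep\Delta U(y)\le-(p^2-\Lambda).
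\end{equation}

The Hessian of $\kappa|\cdot|^{1/2}$ at $x-y$ is $\frac pr(\mathrm{Id}-\frac32e\otimes e)$. For a unit vector $\xi$ and real numbers $a,b$, the function $s\mapsto\Phi(x+sa\xi,y+sb\xi)$ has a maximum at $s=0$. Therefore
$$
a^2U_{\xi\xi}(x)-b^2U_{\xi\xi}(y)\le(a-b)^2\,\frac pr\Big(1-\frac32(\xi\cdot e)^2\Big).
$$
Let $\xi$ run through an orthonormal basis containing $e$. Take $(a,b)=(1-d,d)$ for $\xi=e$, and $(a,b)=(d-1,d)$ for the other $d-1$ vectors. The sum of these inequalities is
$$
(d-1)^2\Delta U(x)-d^2\Delta U(y)\le\frac pr\Big(d-1-\frac{(2d-1)^2}{2}\Big)\le0 .
$$
With \eqref{two} this gives $d^2(p^2-\Lambda)\le(d-1)^2(p^2+\Lambda)$, that is,
$$
(2d-1)\,p^2\le(2d^2-2d+1)\Lambda\le(2d-1)\,d\Lambda .
$$
This contradicts $p^2>d\Lambda$.
\end{proof}

\section{Passage to the Hamilton-Jacobi equation}\label{sec:HJ}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Compactness and the constraint:} By \eqref{as:psi} and \eqref{boundI},
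\begin{equation}\label{mass}
\frac{2I_m}{a_M}\le\int_BN_\ep\,dx\le\frac{2I_M}{a_m}.
\end{equation}
At a point where $N_\ep$ equals its mean value we thus have $U_\ep=O(\ep)$. By Theorem \ref{thm:reg}(ii) and the Arzel\`a-Ascoli theorem, along a subsequence $U_\ep$ converges uniformly to some $u\in C(\Bb)$ that vanishes at a point of $\Bb$. If $u$ were positive somewhere, $\int_Be^{U_\ep/\ep}dx$ would tend to infinity, contrary to \eqref{mass}. Hence $\max_{\Bb}u=0$.

By Theorem \ref{thm:reg}(i), $|u_\ep^i-U_\ep|\le\ep|\ln\theta|$, so $u_\ep^1$ and $u_\ep^2$ also converge uniformly to $u$. By \eqref{boundI}, a further extraction gives $I_\ep^i\to I^i$.

\medskip
\textbf{The equation:} Fix $x_0\in\Bb$. The off-diagonal entries of $\mathcal A(x_0)$ are positive, so there is a row vector $\ell=(\ell^1,\ell^2)$ with positive entries such that $\ell\mathcal A(x_0)=H(x_0)\ell$. Explicitly, $\ell=(\nu^1,\,H(x_0)-R^1(x_0,I^1)+\nu^1)$. Define
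$$
w_\ep=\ell^1n_\ep^1+\ell^2n_\ep^2,\qquad v_\ep=\ep\ln w_\ep .
$$
Then $v_\ep=U_\ep+O(\ep)$ converges uniformly to $u$. As $\ell$ is constant, \eqref{stat} gives
$$
-\ep^2\Delta w_\ep=H(x_0)\,w_\ep+\sum_i\big(R^i(x,I_\ep^i)-R^i(x_0,I^i)\big)\,\ell^in_\ep^i .
$$
Divide by $w_\ep$. Since $0<\ell^in_\ep^i\le w_\ep$ and $R^i$ is continuous, we obtain
\begin{equation}\label{key}
-\ep\Delta v_\ep(x_\ep)-|\nabla v_\ep(x_\ep)|^2\longrightarrow H(x_0)\qquad\text{whenever }x_\ep\in B,\ x_\ep\to x_0 .
\end{equation}

Now let $\varphi$ be $C^2$ and let $u-\varphi$ have a local maximum at $x_0\in B$. Adding $|x-x_0|^2$ to $\varphi$ makes the maximum strict and does not change $\nabla\varphi(x_0)$. Then $v_\ep-\varphi$ has local maxima at points $x_\ep\to x_0$. At these points $\nabla v_\ep=\nabla\varphi$ and $\Delta v_\ep\le\Delta\varphi$, so \eqref{key} gives $-|\nabla\varphi(x_0)|^2\le H(x_0)$. At a local minimum we subtract $|x-x_0|^2$ instead. Then $\Delta v_\ep\ge\Delta\varphi$ at the nearby minima, and \eqref{key} gives $-|\nabla\varphi(x_0)|^2\ge H(x_0)$.
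\end{proof}

\section{Asymptotic behavior of the densities}\label{sec:as}

\begin{proof}[Proof of Theorem \ref{thm:as}]
\textbf{Location of the mass:} Near a point where $u<0$, the density $n_\ep^i=e^{u_\ep^i/\ep}$ tends to zero uniformly. Hence $\operatorname{supp}n^i\subset\Omega$.

Let $x_0\in B$, and let $x_k$ minimize $u(x)+k|x-x_0|^2$ over $\Bb$. Then $x_k\to x_0$ as $k\to\infty$, and for large $k$ equation \eqref{HJ} gives $H(x_k)\le-4k^2|x_k-x_0|^2\le0$. By continuity, $H\le0$ on $\Bb$.

Now let $x_0\in\Omega$, possibly on $\partial B$, and let $v_\ep$ be the function associated with $x_0$ in Section \ref{sec:HJ}. Put $y_\ep=(1-\ep)x_0\in B$. The function $v_\ep(x)-|x-y_\ep|^2$ has a negative outer normal derivative on $\partial B$, so its maximum over $\Bb$ is attained at a point $x_\ep\in B$. Its uniform limit $u(x)-|x-x_0|^2$ is maximal only at $x_0$, so $x_\ep\to x_0$. We have $\nabla v_\ep(x_\ep)=2(x_\ep-y_\ep)\to0$ and $\Delta v_\ep(x_\ep)\le2d$, and \eqref{key} gives $H(x_0)\ge0$. This proves \eqref{supp}. Since $\Omega$ is not empty, $\max_{\Bb}H=0$.

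\medskip
\textbf{Relation between $n^1$ and $n^2$:} Let $\zeta\in C^2(\Bb)$ satisfy $\partial_\eta\zeta=0$ on $\partial B$. Green's formula and \eqref{mass} give
$$
\int_B\zeta\,\big[(R^i(x,I_\ep^i)-\nu^i)n_\ep^i+\nu^jn_\ep^j\big]dx=-\ep^2\int_Bn_\ep^i\,\Delta\zeta\,dx\longrightarrow0 .
$$
Since $R^i(\cdot,I_\ep^i)\to R^i(\cdot,I^i)$ uniformly, the measure in \eqref{dist} vanishes on all such $\zeta$. These functions form an algebra, which contains the constants and the components of the map $x\mapsto(3L^2-|x|^2)x$. This map is injective on $\Bb$, so the algebra is dense in $C(\Bb)$ by the Stone-Weierstrass theorem. This proves the first identity in \eqref{dist}. The second is the limit of the definition of $I_\ep^i$.
\end{proof}

\begin{remark}\label{rem:bd}
The boundary cannot be left out of the constraint or of the supports. Take $\psi=1$, $\nu^1=\nu^2$ and $R^1=R^2=2+x_1/L-I$. Then $H(x)-x_1/L$ is constant, and Theorem \ref{thm:as} gives $\Omega=\Gamma=\{(L,0,\dots,0)\}$.
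\end{remark}

\section{The case of more than two patches}\label{sec:ext}

For $K$ patches and $1\le i\le K$, consider positive classical solutions of
\begin{equation}\label{multi}
-\ep^2\Delta n_\ep^i=\big(R^i(x,I_\ep^i)-\nu^{ii}\big)n_\ep^i+\sum_{j\ne i}\nu^{ij}n_\ep^j\quad\text{in }B,\qquad\partial_\eta n_\ep^i=0\quad\text{on }\partial B,
\end{equation}
with $I_\ep^i=\int_B\psi^in_\ep^i\,dx$. We assume that $R^i$ and $\psi^i$ are continuous and that $a_m\le\psi^i\le a_M$. The constants $\nu^{ij}$ are nonnegative and form an irreducible matrix, so that every patch can be reached from every other one. This condition is implicit in \cite{M13}, where the components are compared by the Harnack inequality.

We use the Perron-Frobenius theorem in the following form: for an irreducible real matrix with nonnegative off-diagonal entries, the eigenvalue of largest real part is real and has a left eigenvector with positive entries. The next statement contains \cite[Theorem 6.1]{M13}, which also assumes that the $I_\ep^i$ converge to limits that are not all zero.

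\begin{theorem}\label{thm:multi}
Suppose that $(I_\ep^1,\dots,I_\ep^K)\to(I^1,\dots,I^K)\ne0$ along a sequence $\ep\to0$. Let $\mathcal A(x)$ have diagonal entries $R^i(x,I^i)-\nu^{ii}$ and off-diagonal entries $\nu^{ij}$, and let $H(x)$ be its eigenvalue of largest real part. Along a subsequence, all the functions $\ep\ln n_\ep^i$ converge uniformly on $\Bb$ to one solution $u$ of \eqref{HJ}. Moreover $\max_{\Bb}H=0$, and every weak limit $n=(n^1,\dots,n^K)^T$ of the densities along this subsequence satisfies \eqref{supp}, $\mathcal A(x)n=0$ and $\int_{\Bb}\psi^i\,dn^i=I^i$.
\end{theorem}

\begin{proof}
Let $n_\ep=(n_\ep^1,\dots,n_\ep^K)^T$ and $N_\ep=\sum_in_\ep^i$. For small $\ep$, the integral of $N_\ep$ stays between two positive constants, which replaces \eqref{mass}. Since the $I_\ep^i$ are bounded, there is $\Lambda>0$ such that $|R^i(x,I_\ep^i)-\nu^{ii}|+\sum_{j\ne i}\nu^{ji}\le\Lambda$ for all $i$, $x$ and $\ep$. Summing \eqref{multi} gives \eqref{sum}, which is all that the proof of Theorem \ref{thm:reg}(ii) uses.

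To extend Theorem \ref{thm:reg}(i), let $M=\Lambda+1$, and let $G$ be the inverse in $L^2(B)$ of $M-\ep^2\Delta$ with the Neumann condition. The test against $z_+$ used there shows that $G$ preserves order. Let $P$ be the matrix with diagonal entries $1$ and off-diagonal entries $\nu^{ij}$. By irreducibility, all entries of $P^K$ are at least some $c>0$. We have $(M-\ep^2\Delta)n_\ep\ge Pn_\ep$ componentwise, and $(M-\ep^2\Delta)N_\ep\le2MN_\ep$. Since $P$ is constant, it commutes with $G$, and so
$$
n_\ep\ge PGn_\ep,\qquad GN_\ep\ge(2M)^{-1}N_\ep .
$$
Iterating each inequality $K$ times, we obtain
$$
n_\ep^i\ge(P^KG^Kn_\ep)^i\ge c\,G^KN_\ep\ge c\,(2M)^{-K}N_\ep .
$$
Both parts of Theorem \ref{thm:reg} therefore hold, with $\theta=c(2M)^{-K}$. Sections \ref{sec:HJ} and \ref{sec:as} now apply unchanged, with $w_\ep=\sum_i\ell^in_\ep^i$ and $\ell$ a positive left eigenvector of $\mathcal A(x_0)$ for $H(x_0)$.
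\end{proof}

\end{document}
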